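\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{\textsf{Charge order in the extended Holstein--Hubbard model\\
from the energy--entropy inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ueff}{U_{\mathrm{eff}}}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{coro}[Thm]{Corollary}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of long-range charge order in the
half-filled extended Holstein--Hubbard model in dimensions $\nu\ge2$.
It uses no reflection positivity, no expansion and no counting of contours.
For large nearest-neighbor repulsion we recover the explicit lower bound
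stated by Miyao in 2016, with a necessary correction of the effective
interaction. Otherwise we recover it with two error terms multiplied by
$150\nu^2$, so we do not reach the original constants in the whole parameter
range. We also point out a gap in the original proof.
\end{abstract}

\section{Introduction}

Phonons induce an attraction between electrons on the same site.
Together with a repulsion between neighboring sites, this attraction favors a
state in which empty and doubly occupied sites alternate.
The on-site Coulomb repulsion and the hopping work against this state.
The extended Holstein--Hubbard model contains all four effects.

Charge order in this model has been approached in two ways.
\begin{itemize}
\item Miyao \cite{M16} stated an explicit lower bound on the order parameter
for $\nu\ge3$. His argument rests on reflection positivity and on the infrared
bounds of \cite{FSS,DLS}.
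\item Miyao \cite{M23} later extended the fermionic Pirogov--Sinai theory of
Borgs and Koteck\'y \cite{BK} to systems with phonons. For small hopping, low
temperature and large phonon frequency, this gives the two pure phases and
exponential clustering. The proof uses a space-time contour expansion, and
the thresholds in the theorem are not explicit.
\end{itemize}
Our purpose is to give an elementary proof of the bound of \cite{M16}.
There are two problems with that bound. First, it is false as printed, because
of a factor $2$ in the effective interaction; this is easily corrected.
Second, its proof omits half of the hopping terms that cross the reflection
plane, and these have the wrong sign. The reflection used there requires flux
$\pi$ through each plaquette \cite{Lieb,MN,MP}, whereas the model has flux
zero. We therefore do not use reflection positivity.

We prove the corrected bound, whenever it is positive, under an explicit
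largeness condition on the nearest-neighbor repulsion. Without this condition
we prove it up to a dimension-dependent factor in two error terms.
\emph{In this respect we fall short of the full statement in \cite{M16}.}
Under the condition, our bound is stronger. It also holds at every distance,
in large finite volumes, and in two dimensions.

The proof is a form of the Peierls argument \cite{Peierls}. Earlier quantum
forms rely on path expansions \cite{Ginibre,Kennedy} or on reflection
positivity \cite{FL}; see \cite{YL} for a recent one based on bottlenecks.
Here we measure the contour through one fixed bond and remove it by a unitary
operator. This lowers the interaction energy in proportion to the size of the
contour. The cost in entropy and hopping energy is also proportional to the
size, but with a smaller coefficient. Since the state is in equilibrium, the
\emph{mean} size must be small. By translation invariance, this first moment
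already implies long-range order.

The equilibrium property we use is the energy--entropy inequality of
Roepstorff, Araki and Sewell \cite[Theorem 5.3.15]{BR}. Kraft's inequality
\cite[Chapter 5]{CT} takes the place of the counting of contours. Both are
proved below in the form needed. The resulting Lemma \ref{Local} is a local
version of the free-energy estimate in \cite[Section 3.5]{M16}, with the same
constants $\ln4$ and $8\nu t$.

Section \ref{Results} contains the model, the results and the comparison with
\cite{M16}. The proofs are in Section \ref{Proof}. Appendices \ref{AppU} and
\ref{AppRP} explain the two problems mentioned above, and are not needed for
the proofs.

\section{Main results}\label{Results}

Let $\Lambda=[-L,L)^\nu\cap\mathbb{Z}^\nu$, regarded as a torus with origin $o$,
and put $\|x\|=\sum_j|x_j|$. A \emph{bond} is an unordered pair $\la x;y\ra$ of
nearest neighbors. Let $c_{x\sigma}$ and $b_x$ be the electron and phonon
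annihilation operators, and put $n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}$ and
$q_x=n_{x\uparrow}+n_{x\downarrow}-1$. On the tensor product of the fermionic
and bosonic Fock spaces, we consider
\begin{align}
H_\Lambda={}&-t\sum_{\la x;y\ra}\sum_{\sigma=\uparrow,\downarrow}
(c_{x\sigma}^*c_{y\sigma}+c_{y\sigma}^*c_{x\sigma})
+U\sum_xq_x^2+V\sum_{\la x;y\ra}q_xq_y\nonumber\\
&+g\sum_xq_x(b_x+b_x^*)+\omega\sum_xb_x^*b_x .
\end{align}
Our standing assumptions are:
\begin{itemize}
\item $g\in\mathbb{R}$ and $t,U,V,\omega,\beta>0$.
\item $\nu\ge2$ and $L\ge2$. The integer $L$ may be even or odd.
\end{itemize}
We write $\la A\ra_{\beta,\Lambda}=\Tr[Ae^{-\beta H_\Lambda}]/\Tr[e^{-\beta H_\Lambda}]$,
and $\la q_xq_o\ra_\beta$ for a limit along any sequence $L\to\infty$. Set
\begin{align}
\Ueff=U-\frac{g^2}{\omega},\qquad \Delta=\nu V-\Ueff,\qquad
\theta=\beta^{-1}\ln4+8\nu t. \label{Param}
\end{align}

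The main theorem of \cite{M16} asserts that, for $\nu\ge3$ and $\Delta>0$,
\begin{align}
\liminf_{\|x\|\to\infty}(-1)^{\|x\|}\la q_xq_o\ra_\beta
\ge1-\frac1\Delta\Big(\beta^{-1}\ln\frac{4}{1-e^{-\beta\omega}}+8\nu t\Big)-\gamma,
\label{Target}
\end{align}
where, with $E(k)=\sum_{j=1}^\nu(1-\cos k_j)$,
\begin{align}
\gamma=\frac12\Big(\frac1{\beta V}+\sqrt{\frac tV}\,\Big)
\int_{(-\pi,\pi)^\nu}\frac{dk}{(2\pi)^\nu E(k)}+\frac14\sqrt{\frac tV}.
\end{align}
In \cite{M16}, $\Ueff$ is defined as $U-2g^2/\omega$. With that definition
(\ref{Target}) is false (Appendix \ref{AppU}), so we always read it with
(\ref{Param}).

We prove the following.

\begin{Thm}\label{Main}
Let $\nu\ge2$. Suppose that $\Delta>\theta$ and $V\ge50\nu\theta$.
If $|\Lambda|\ge\nu V/(\Delta-\theta)$, then
\begin{align}
(-1)^{\|x\|}\la q_xq_o\ra_{\beta,\Lambda}\ge1-18\Big(\frac\theta V\Big)^2
\qquad\text{for all }x\in\Lambda .
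\end{align}
In particular, the system has staggered long-range charge order.
\end{Thm}

\begin{coro}\label{Cor}
Let $\nu\ge3$ and $\Delta>0$.
\begin{itemize}
\item[{\rm(i)}] If $V\ge50\nu\theta$, then (\ref{Target}) holds whenever its
right-hand side is positive.
\item[{\rm(ii)}] For arbitrary $V$, (\ref{Target}) with $150\nu^2\gamma$ in
place of $\gamma$ holds whenever its right-hand side is positive.
\end{itemize}
\end{coro}

\begin{rem}{\rm
We do not treat (\ref{Target}) when its right-hand side is nonpositive, in
which case it asserts no order. Nor do we prove it with the original $\gamma$
when $V<50\nu\theta$. In view of Appendix \ref{AppRP}, we know of no proof in
that range. As $t\to0$ and $g\to\infty$, (\ref{Target}) formally becomes the
bound of \cite{FSS} for the Ising model, which remains positive at much higher
temperatures than our argument reaches. $\diamondsuit$}
\end{rem}

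\section{Proof of Theorem \ref{Main}}\label{Proof}

\subsection{Lang--Firsov transformation}

The unitary operator
$\mathcal{U}=\exp\{\frac g\omega\sum_xq_x(b_x^*-b_x)\}$ of \cite{LF} commutes
with every $n_{x\sigma}$ and satisfies
\[
\mathcal{U}b_x\mathcal{U}^*=b_x-\frac g\omega q_x,\qquad
\mathcal{U}c_{x\sigma}^*\mathcal{U}^*=e^{i\varphi_x}c_{x\sigma}^*,\qquad
\varphi_x=\frac{ig}\omega(b_x-b_x^*).
\]
It turns $\omega b_x^*b_x+gq_x(b_x+b_x^*)$ into
$\omega b_x^*b_x-g^2q_x^2/\omega$. With $s_x=(-1)^{\|x\|}q_x$, we obtain
\[
H:=\mathcal{U}H_\Lambda\mathcal{U}^*+\Delta|\Lambda|=K+P+\sum_fT_f,
\]
where $K=\omega\sum_xb_x^*b_x$, the sum is over bonds $f=\la x;y\ra$, and
\begin{align}
P&=\Delta\sum_x(1-s_x^2)+\frac V2\sum_{\la x;y\ra}(s_x-s_y)^2,\label{DefP}\\
T_f&=-t\sum_\sigma\big(e^{i(\varphi_x-\varphi_y)}c_{x\sigma}^*c_{y\sigma}
+\mathrm{h.c.}\big).\label{DefT}
\end{align}
The square of each bracket in (\ref{DefT}) is a projection, so
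$\|T_f\|\le2t$. Since $H-K$ is bounded, $e^{-\beta H}$ is of trace class.
Let $\la\cdot\ra$ be the Gibbs state of $H$. Then
$\la s_xs_o\ra=(-1)^{\|x\|}\la q_xq_o\ra_{\beta,\Lambda}$.

The operators $\xi_{x\sigma}=(-1)^{\|x\|}(2n_{x\sigma}-1)$ commute, take the
values $\pm1$, and satisfy $s_x=(\xi_{x\uparrow}+\xi_{x\downarrow})/2$.
A \emph{configuration} $\xi$ is a choice of all their values. The Gibbs state
defines a probability $\Prob$ on configurations, and we identify functions of
$\xi$ with the corresponding operators.

\subsection{Hole-particle transformations}

For $A,S\subset\Lambda$, let $F_A$ and $G_S$ be unitary operators such that
$X\mapsto F_A^*XF_A$ and $X\mapsto G_S^*XG_S$ act by
\begin{align*}
F_A:&\quad c_{x\sigma}\mapsto(-1)^{\|x\|}c_{x\sigma}^*,\quad b_x\mapsto-b_x
\qquad(x\in A,\ \sigma=\uparrow,\downarrow),\\
G_S:&\quad c_{x\downarrow}\mapsto c_{x\downarrow}^*\qquad(x\in S),
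\end{align*}
and fix all other annihilation operators. The fermionic substitutions preserve
the anticommutation relations, so they are implemented by unitaries on the
fermionic Fock space. The map $b_x\mapsto-b_x$ is implemented by
$(-1)^{b_x^*b_x}$. Thus $F_A$ and $G_S$ exist and commute with $K$.

The operator $F_A$ reverses $\xi_{x\uparrow}$ and $\xi_{x\downarrow}$ on $A$,
and $G_S$ reverses $\xi_{x\downarrow}$ on $S$. If $f\subset A$, then $F_A$
exchanges the two terms in each bracket of (\ref{DefT}). Hence
\begin{align}
[F_AG_S,T_f]=0\quad\text{if $f\cap S=\emptyset$ and $|f\cap A|\ne1$.}
\label{Commute}
\end{align}
In particular, $F_\Lambda$ commutes with $H$ and reverses $q_x$. So
$\la q_x\ra=0$, and the system is half-filled.

\subsection{A local energy--entropy bound}

A \emph{cylinder with base} $D\subset\Lambda$ is the projection which prescribes
the values of $\xi_{x\uparrow}$ and $\xi_{x\downarrow}$ for all $x\in D$.
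The next lemma is the only quantum estimate in the proof. It holds for all
values of the parameters.

\begin{lemm}\label{Local}
Let $Q_a$ be mutually orthogonal cylinders with bases $D_a$. Suppose that
$Q=\sum_aQ_a$ depends only on the configuration at the two ends of a bond $f_0$.
Let $W_a$ be unitary operators such that $W_a$ commutes with $K$ and with every
$T_f$ for which $f\cap D_a=\emptyset$. Then
\begin{align}
\sum_a\big\la Q_a(P-W_a^*PW_a)Q_a\big\ra
\le\theta\Big(\sum_a|D_a|\la Q_a\ra+\la Q\ra^{1/2}\Big).\label{LocalInq}
\end{align}
\end{lemm}
{\it Proof.} Put $B_a=W_aQ_a$, $p_a=\la Q_a\ra>0$, $p=\la Q\ra$ and
$d=\sum_ap_a|D_a|$.

{\it Equilibrium.} Let $\{\psi_i\}$ be an orthonormal eigenbasis of $H$, with
Gibbs weights $\rho_i$. The numbers
$\mu_{ij}=\rho_i|\la\psi_j|B_a\psi_i\ra|^2/p_a$ sum to $1$. Since $B_a$
commutes with $K$, the commutator $[H,B_a]$ is bounded. By Jensen's inequality,
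\begin{align}
\beta\la B_a^*[H,B_a]\ra=p_a\sum_{i,j}\mu_{ij}\ln\frac{\rho_i}{\rho_j}
\ge-p_a\ln\frac{\la B_aB_a^*\ra}{p_a}\ge p_a\ln p_a .
\end{align}
Moreover, $B_a^*[P,B_a]=-Q_a(P-W_a^*PW_a)Q_a$. So the left-hand side of
(\ref{LocalInq}) is at most
\begin{align}
-\beta^{-1}\sum_ap_a\ln p_a+\sum_f\Big|\sum_a\la B_a^*[T_f,B_a]\ra\Big|.
\label{Cost}
\end{align}

{\it Entropy.} The cylinders are disjoint sets of configurations, and $Q_a$
contains a fraction $4^{-|D_a|}$ of all configurations. Hence
$\sum_a4^{-|D_a|}\le1$. By Jensen's inequality again,
\begin{align}
-\sum_ap_a\ln p_a-d\ln4=\sum_ap_a\ln\frac{4^{-|D_a|}}{p_a}
\le p\ln\frac1p\le\sqrt p .
\end{align}
The first term of (\ref{Cost}) is therefore at most
$\beta^{-1}(d+\sqrt p)\ln4$.

{\it Hopping.} If $f\cap D_a=\emptyset$, then $Q_a$ and $B_a$ commute with
$T_f$. With $R_f=\sum_{a:\,f\cap D_a\ne\emptyset}Q_a$, it follows that
\[
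\sum_a\la B_a^*[T_f,B_a]\ra
=\sum_{a:\,f\cap D_a\ne\emptyset}\la B_a^*T_fB_a\ra-\la R_fT_f\ra .
\]
The sum on the right has modulus at most $2t\la R_f\ra$.
If $f\cap f_0=\emptyset$, then $R_f=Q-\sum_{a:\,f\cap D_a=\emptyset}Q_a$
commutes with $T_f$, so $|\la R_fT_f\ra|\le2t\la R_f\ra$.
For the $4\nu-1$ bonds that meet $f_0$, the Schwarz inequality gives
$|\la R_fT_f\ra|\le2t\sqrt p$. Finally $\sum_f\la R_f\ra\le2\nu d$, because at
most $2\nu|D_a|$ bonds meet $D_a$. The second term of (\ref{Cost}) is therefore
at most $8\nu t(d+\sqrt p)$. $\Box$

\subsection{Removing a contour}

Fix a configuration. A site $x$ is \emph{neutral} if $s_x=0$. A bond
$\la x;y\ra$ is a \emph{jump} if $s_x\ne s_y$, and it is \emph{bad} if
$s_xs_y\ne1$. Thus a bond is bad exactly when it is a jump or both of its ends
are neutral. Two bonds are adjacent if they lie on a common plaquette, that is,
a unit square. A \emph{contour} is a connected component of the set of bad bonds.

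Let $\Gamma$ be a union of contours. We write $J(\Gamma)$ for the number of its
jumps and $S(\Gamma)$ for the set of neutral ends of its bonds.
We use two facts.
\begin{itemize}
\item[(a)] If a plaquette contains a bond of $\Gamma$, then all its bad bonds
belong to $\Gamma$.
\item[(b)] All bonds at a site of $S(\Gamma)$ belong to $\Gamma$. Indeed, they
are all bad, and any two perpendicular ones are adjacent.
\end{itemize}

\begin{lemm}\label{Remove}
Fix a bond $f_0$. To each configuration $\xi$ in which $f_0$ is bad, one can
assign a union of contours $\Gamma\ni f_0$, a set of sites $D\supset f_0$ and a
unitary operator $W=F_AG_S$ with the following properties:
\begin{itemize}
\item[{\rm(i)}] Every configuration that agrees with $\xi$ on $D$ is assigned
the same $\Gamma$, $D$ and $W$.
\item[{\rm(ii)}] $W$ commutes with $T_f$ whenever $f\cap D=\emptyset$, and
\[
(P-W^*PW)(\xi)\ge\Delta|S(\Gamma)|+\tfrac12VJ(\Gamma).
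\]
\item[{\rm(iii)}] $|D|\le|S(\Gamma)|+5\nu J(\Gamma)$.
\end{itemize}
\end{lemm}
{\it Proof.} For a union of contours $\Gamma$ and a bond $f=\la x;y\ra$, put
\[
\tau_\Gamma(f)=\xi_{x\uparrow}\xi_{y\uparrow}\quad(f\in\Gamma),\qquad
\tau_\Gamma(f)=1\quad(f\notin\Gamma).
\]
On a bond that is not bad, $\xi_{x\uparrow}\xi_{y\uparrow}=1$. So by (a), the
product of $\tau_\Gamma$ around every plaquette is $1$. Call $\Gamma$
\emph{removable} if the product is also $1$ along each of the $\nu$ coordinate
axes, which are closed lines on the torus. The plaquettes and the axes generate
all cycles modulo $2$. For removable $\Gamma$, there is thus a unique set
$A\not\ni o$ such that $\tau_\Gamma(f)=-1$ exactly when $|f\cap A|=1$.

Let $\overline\Gamma$ be the set of vertices of the plaquettes that contain a
bond of $\Gamma$, and let $C$ be the contour containing $f_0$.
\begin{itemize}
\item If $C$ is removable, take $\Gamma=C$ and $D=\overline\Gamma$.
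\item Otherwise, let $\Gamma$ be the union of $C$ and all contours that have a
bond on an axis. Let $D$ consist of $\overline\Gamma$ and the sites of the axes.
Then $\tau_\Gamma(f)=\xi_{x\uparrow}\xi_{y\uparrow}$ on every bond of the axes,
so $\Gamma$ is removable.
\end{itemize}
In both cases take $W=F_AG_{S(\Gamma)}$.

(i) The bonds of $\Gamma$ and the bonds adjacent to them have both ends in $D$.
So a change of $\xi$ outside $D$ leaves each contour in $\Gamma$ a contour, with
the same $\tau$ and the same neutral sites. In particular, it does not affect
whether $C$ is removable. In the second case, it also does not change which
bonds of the axes are bad.

(ii) A bond $f=\la x;y\ra\notin\Gamma$ has $|f\cap A|\ne1$, and by (b) it does
not meet $S(\Gamma)$. Hence $W$ preserves $(s_x-s_y)^2$ and, by
(\ref{Commute}), commutes with $T_f$. At each end $x$ of a bond of $\Gamma$,
the new value of $s_x$ is $-\xi_{x\uparrow}$ if $x\in A$ and $\xi_{x\uparrow}$
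otherwise. By the choice of $A$, no bond of $\Gamma$ remains bad.
Outside $S(\Gamma)$, $s_x^2$ is unchanged. The inequality now follows from
(\ref{DefP}).

(iii) Consider a plaquette that contains a bond of $\Gamma$. By (a), either it
contains a jump of $\Gamma$ or its four vertices lie in $S(\Gamma)$.
The plaquettes through one bond have $4\nu-2$ vertices in total. Hence
$|\overline\Gamma|\le|S(\Gamma)|+4\nu J(\Gamma)$.

If $C$ is not removable, the product of $\tau_C$ is $-1$ along some axis.
By the plaquette relation, it is $-1$ along all $(2L)^{\nu-1}$ closed lines in
that direction. Each of these lines contains a jump of $C$. Otherwise, by (b),
either none or all of its bonds would lie in $C$, and the product would be $1$.
So $J(\Gamma)\ge2L$, and the axes have at most $2\nu L\le\nu J(\Gamma)$ sites.
$\Box$

\subsection{Upper bound for the mean size of a contour}

Let $J_f$ be the number of jumps in the contour containing $f$, with $J_f=0$ if
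$f$ is not bad.

\begin{Prop}\label{Mean}
Put $\varepsilon=25\theta^2/(4V^2)$. Under the hypotheses of Theorem \ref{Main},
every bond $f_0$ satisfies
\begin{align}
\Prob(f_0\text{ is bad})\le\frac{\varepsilon}{(2\nu-1)^2},\qquad
\la J_{f_0}\ra\le\frac{\varepsilon}{2\nu-1}.
\end{align}
\end{Prop}
{\it Proof.} Let $p=\Prob(f_0\text{ is bad})$. To each $\xi$ in this event,
attach the cylinder with base $D$ that contains $\xi$. By Lemma
\ref{Remove} (i), two such cylinders are equal or disjoint, so they partition
the event. Define
\[
X=(\Delta-\theta)|S(\Gamma)|+\tfrac25VJ(\Gamma)
\]
on the event, and $X=0$ elsewhere. Insert (ii) and (iii) of Lemma \ref{Remove}
into Lemma \ref{Local}. Since $V/2-5\nu\theta\ge2V/5$, we get
\begin{align}
\la X\ra\le\theta\sqrt p. \label{XBound}
\end{align}

Suppose that $f_0$ is bad. If $\Gamma$ has a jump, then each of the $2\nu-2$
plaquettes through that jump contains another one, so $J(\Gamma)\ge2\nu-1$.
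If $\Gamma$ has no jump, then $S(\Gamma)=\Lambda$ by (b), so $X\ge\nu V$.
In both cases $X\ge\frac25(2\nu-1)V$. Now (\ref{XBound}) gives
$\sqrt p\le\sqrt\varepsilon/(2\nu-1)$. Since $X\ge\frac25VJ_{f_0}$, it also gives
$\la J_{f_0}\ra\le\sqrt{\varepsilon p}\le\varepsilon/(2\nu-1)$. $\Box$

\subsection{Completion of the proof of Theorem \ref{Main}}

\begin{lemm}\label{Segment}
Let $y_0,\dots,y_\ell$ be a straight lattice segment with $\ell\le L$, and put
$f_j=\la y_{j-1};y_j\ra$. If $s_{y_0}\ne s_{y_\ell}$, then
$J_{f_j}\ge\min\{j,\ell+1-j\}$ for some $j\in\{1,\dots,\ell\}$.
\end{lemm}
{\it Proof.} For a contour $C$, define the \emph{$C$-increment} of a path as
the sum of $s_y-s_x$ over those steps $x\to y$ whose bond lies in $C$.
By (a), it vanishes around every plaquette. The increments of the segment,
summed over all contours, give $s_{y_\ell}-s_{y_0}$. So we can choose $C$ for
which the segment has nonzero increment. Put $m=J(C)$.

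Suppose that the assertion fails. Then every $f_j\in C$ has $m<j\le\ell-m$,
and in particular $2m<\ell$. For $i=0,\dots,m$, the subsegment from $y_i$ to
$y_{\ell-i}$ therefore has nonzero $C$-increment. Erect on it a rectangle of
height $m-i$ in a fixed perpendicular direction, and replace the subsegment by
the other three sides. This does not change the increment. We obtain $m+1$
disjoint paths, each of which must contain a jump of $C$. This contradicts
$J(C)=m$. $\Box$
\medskip

A bond $\la x;y\ra$ is bad when $q_xq_y\ne-1$, and is a jump when $q_x\ne-q_y$.
Since $H_\Lambda$ is translation invariant, all $J_{f_j}$ have the same
distribution. Lemma \ref{Segment} and Proposition \ref{Mean} give
\[
\Prob(s_{y_0}\ne s_{y_\ell})\le2\sum_{m\ge1}\Prob(J_{f_1}\ge m)
=2\la J_{f_1}\ra\le\frac{2\varepsilon}{2\nu-1}.
\]
Any $x\in\Lambda$ is joined to $o$ by at most $\nu$ such segments.
Also, if $s_o=0$, then every bond at $o$ is bad. Hence
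\begin{align*}
1-\la s_xs_o\ra&\le2\Prob(s_x\ne s_o)+\Prob(s_o=0)\\
&\le\Big(\frac{4\nu}{2\nu-1}+\frac1{(2\nu-1)^2}\Big)\varepsilon
\le\frac{25}9\varepsilon\le18\Big(\frac\theta V\Big)^2.\qquad\Box
\end{align*}

\subsection{Proof of Corollary \ref{Cor}}

In both parts, positivity of the right-hand side implies $\Delta>\theta$.
The mean of $E$ is $\nu$, so Jensen's inequality gives
\begin{align}
\gamma\ge\frac1{2\nu\beta V}+\frac14\sqrt{\frac tV}.\label{Gamma}
\end{align}

(i) If $V\ge50\nu\theta$, then $\sqrt{t/V}\le1/(20\nu)$. Since
$0.36\ln4<1/2$, we have
\[
18\Big(\frac\theta V\Big)^2\le\frac{18}{50\nu}\,\frac\theta V
=\frac{0.36\ln4}{\nu\beta V}+2.88\,\frac tV\le\gamma .
\]
Theorem \ref{Main} thus gives the lower bound $1-\gamma$, which implies
(\ref{Target}).

(ii) Here positivity also implies $\gamma<1/(150\nu^2)$. By (\ref{Gamma}),
\[
\frac\theta V\le2\nu\gamma\ln4+128\nu\gamma^2\le3\nu\gamma<\frac1{50\nu},
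\]
so (i) applies. $\Box$

\appendix

\section{The effective interaction}\label{AppU}

We show that (\ref{Target}) fails if $\Ueff$ is taken to be $U-2g^2/\omega$.
Let $g=\omega=V=1$ and $U=\nu+3/2$. Then $\nu V-(U-2g^2/\omega)=1/2$, so the
lower bound printed in \cite{M16} tends to $1$ as $t\to0$ and $\beta\to\infty$.

However, (\ref{Param}) gives $\Delta=-1/2$. Apply Lemma \ref{Local} to all
cylinders with base $\Lambda$, so that $Q=1$. Take $W_a=G_{S_a}$, where $S_a$
is the set of sites that are not neutral in the configuration $a$. This makes
every site neutral, and it lowers $P$ by at least $\frac12\sum_xq_x^2$. Hence
$\frac12|\Lambda|\la q_o^2\ra\le\theta(|\Lambda|+1)$, and
\[
|\la q_xq_o\ra_{\beta,\Lambda}|\le\la q_o^2\ra\le4\theta .
\]
This tends to $0$ in the same limit, uniformly in $x$ and $L$.

The factor $2$ is appropriate when the on-site term is written as
$Un_{x\uparrow}n_{x\downarrow}$, as in \cite{M23}. The phase boundary given
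there agrees with $\Delta=0$.

\section{The hopping terms across the reflection plane}\label{AppRP}

This appendix uses the notation of \cite[Sections 3.3 and 3.4]{M16}.
After the transformations made there, the hopping term of a bond with even end
$x$ and odd end $y$ is
\[
-t\big(e^{-i\alpha(\phi_x-\phi_y)}c_{x\sigma}^*c_{y\sigma}^*+\mathrm{h.c.}\big).
\]
Suppose that the bond joins the two halves $\Lambda_L$ and $\Lambda_R$.
With $a_{z\sigma}=c_{z\sigma}(-1)^{N_L}$ for $z\in\Lambda_L$, the
anticommutation relations give
\[
c_{x\sigma}^*c_{y\sigma}^*=
\begin{cases}
+\,a_{y\sigma}^*\otimes c_{x\sigma}^*&\text{if }x\in\Lambda_R,\\
-\,a_{x\sigma}^*\otimes c_{y\sigma}^*&\text{if }x\in\Lambda_L.
\end{cases}
\]
The formula for $T''_{LR}$ in \cite[Section 3.4.2]{M16} lists only the bonds of
the first kind, whose even end has $x_1=0$ or $x_1=L-1$. For $\nu\ge2$ there
are equally many bonds of the second kind, whose even end has $x_1=-1$ or
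$x_1=-L$. Each of these contributes
\[
+t\,\big(C\otimes\vartheta C\vartheta^{-1}+\mathrm{h.c.}\big),\qquad
C=e^{-i\alpha\phi_x}a_{x\sigma}^* .
\]
This corresponds to $\lambda_j=-t$ in the Dyson--Lieb--Simon inequality
\cite[Theorem B.1]{M16}, which requires $\lambda_j\ge0$. Gaussian domination is
therefore not established there. This is the known sign condition for
reflection positivity of lattice fermions \cite{Lieb,MN}. It is the reason why
flux $\pi$ is imposed in the electron-phonon model of \cite{MP}.

\begin{thebibliography}{99}

\bibitem{BK} C. Borgs, R. Koteck\'y,
Low temperature phase diagrams of fermionic lattice systems,
Commun. Math. Phys. {\bf 208} (2000), 575.

\bibitem{BR} O. Bratteli, D. W. Robinson,
{\it Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed.,
Springer, 1997.

\bibitem{CT} T. M. Cover, J. A. Thomas,
{\it Elements of Information Theory}, 2nd ed., Wiley, 2006.

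\bibitem{DLS} F. J. Dyson, E. H. Lieb, B. Simon,
Phase transitions in quantum spin systems with isotropic and nonisotropic
interactions, J. Stat. Phys. {\bf 18} (1978), 335.

\bibitem{FL} J. Fr\"ohlich, E. H. Lieb,
Phase transitions in anisotropic lattice spin systems,
Commun. Math. Phys. {\bf 60} (1978), 233.

\bibitem{FSS} J. Fr\"ohlich, B. Simon, T. Spencer,
Infrared bounds, phase transitions and continuous symmetry breaking,
Commun. Math. Phys. {\bf 50} (1976), 79.

\bibitem{Ginibre} J. Ginibre,
Existence of phase transitions for quantum lattice systems,
Commun. Math. Phys. {\bf 14} (1969), 205.

\bibitem{Kennedy} T. Kennedy,
Long range order in the anisotropic quantum ferromagnetic Heisenberg model,
Commun. Math. Phys. {\bf 100} (1985), 447.

\bibitem{LF} I. G. Lang, Yu. A. Firsov,
Kinetic theory of semiconductors with low mobility,
Sov. Phys. JETP {\bf 16} (1963), 1301.

\bibitem{Lieb} E. H. Lieb,
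Flux phase of the half-filled band,
Phys. Rev. Lett. {\bf 73} (1994), 2158.

\bibitem{MN} N. Macris, B. Nachtergaele,
On the flux phase conjecture at half-filling: an improved proof,
arXiv:cond-mat/9604043.

\bibitem{MP} N. Macris, C.-A. Piguet,
Charge density wave and quantum fluctuations in a molecular crystal,
arXiv:cond-mat/9906008.

\bibitem{M16} T. Miyao,
Long-range charge order in the extended Holstein--Hubbard model,
arXiv:1601.00765.

\bibitem{M23} T. Miyao,
Stability of charge density waves in electron-phonon systems,
arXiv:2303.05667.

\bibitem{Peierls} R. Peierls,
On Ising's model of ferromagnetism,
Proc. Cambridge Philos. Soc. {\bf 32} (1936), 477.

\bibitem{YL} C. Yin, A. Lucas,
Robust symmetry breaking in gapless quantum magnets,
arXiv:2603.13212.

\end{thebibliography}
\end{document}
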